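\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\usepackage[nameinlink,capitalize]{cleveref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\CA}{CA}
\DeclareMathOperator{\CPHF}{CPHF}
\DeclareMathOperator{\ACTM}{ACTM}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}

\title{Anti-cocircular truncated M\"obius planes of even order and constructions of covering arrays of strengths 4 and 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Truncated M\"obius planes on a common point set are \emph{anti-cocircular} if no four points lie on a circle in all of them. A \emph{covering array} $\CA(N;t,k,q)$ has $N$ rows, $k$ columns and $q$ symbols, and shows every $t$-tuple in every choice of $t$ columns. For odd prime powers $q$, Shokri, Moura and Stevens found three anti-cocircular truncated M\"obius planes and obtained a $\CA(3q^4-2;4,\frac{q^2+1}{2},q)$. They left open the case of even $q$ and an analogue of strength $5$ with four blocks. We give constructions for both. For even $q$, we find three anti-cocircular truncated M\"obius planes on $\frac{q^2}{2}+1$ points, so a $\CA(3q^4-2q;4,\lfloor q^2/2\rfloor+1,q)$ exists for every prime power $q\ge3$. For the same $q$, we use all points of the ovoid to construct a $\CA(4q^5-q^4-q^3-1;5,q^2+1,q)$. The best previous general construction has $5q^5-4$ rows, and the saving exceeds $20$ percent. We also obtain a $\CA(4q^4-2q^3-1;4,q^2+1,q)$.
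\end{abstract}

\section{Introduction}

Two projective planes on one point set are \emph{orthogoval} if no three points are collinear in both \cite{CIJ}. Raaphorst, Moura and Stevens \cite{RMS} turned such a pair into a covering array $\CA(2q^3-1;3,q^2+q+1,q)$ by stacking two linear arrays of $q^3$ rows. We call such linear arrays \emph{blocks}; definitions are in \cref{sec:bg}. A single block, as in the construction of Bush \cite{Bush}, gives about $q$ columns. We ask how few blocks suffice when the number of columns has order $q^2$.

A \emph{M\"obius plane} of order $q$ is a $3$-$(q^2+1,q+1,1)$ design, and its distinguished $(q+1)$-subsets are called \emph{circles}. Deleting some points leaves a \emph{truncated} M\"obius plane. Following Shokri, Moura and Stevens \cite{SMS1}, an $\ACTM(m,q)$ is a set of $m$ truncated M\"obius planes of order $q$, on the same points, such that no four points are cocircular in all $m$ planes. The main theorem of \cite{SMS1} gives, for odd $q$, an $\ACTM(3,q)$ on $\frac{q^2+1}{2}$ points, and hence a strength-$4$ covering array with three blocks. That paper proposes finding a similar construction for even $q$, and a construction of strength $5$ with four blocks. The same authors recently proved that $t$ blocks give strength $t$ with $q^2+1$ columns whenever $q\ge t$ \cite{SMS2}. As far as we know, this is the best previous general result for strength $4$ with $q$ even, and for strength $5$.

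This paper has two main results. The first removes the hypothesis that $q$ is odd: three blocks give strength $4$ with $\lfloor q^2/2\rfloor+1$ columns for every prime power $q\ge3$ (\cref{thm:even,thm:ca4}). The second carries the saving of one block to strength $5$, with no truncation and no condition on the parity of $q$: four blocks give $q^2+1$ columns (\cref{thm:cphf5,thm:ca5}). We also reduce the size of strength-$4$ arrays with $q^2+1$ columns (\cref{thm:full4}), but we do not reach three blocks for that many columns. \Cref{tab:sum} lists the earlier and the new arrays.

\begin{table}[h]
\centering\small
\begin{tabular}{||c|c|c|c||}
\hline\hline
Prime power $q$ & Blocks & Covering array & Reference\\
\hline\hline
all & 2 & $\CA(2q^3-1;3,q^2+q+1,q)$ & \cite{RMS}\\ \hline
odd & 3 & $\CA(3q^4-2;4,\frac{q^2+1}{2},q)$ & \cite{SMS1}\\ \hline
$q\ge3$ & 3 & $\CA(3q^4-2q;4,\lfloor q^2/2\rfloor+1,q)$ & \cref{thm:ca4}\\ \hline
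odd & recursive & $\CA(5q^4-4q^3-q^2+2q;4,q^2+1,q)$ & \cite{SMS1}\\ \hline
$q\ge4$ & 4 & $\CA(4q^4-3;4,q^2+1,q)$ & \cite{SMS2}\\ \hline
$q\ge3$ & 4 & $\CA(4q^4-2q^3-1;4,q^2+1,q)$ & \cref{thm:full4}\\ \hline
$q\ge5$ & 5 & $\CA(5q^5-4;5,q^2+1,q)$ & \cite{SMS2}\\ \hline
$q\ge3$ & 4 & $\CA(4q^5-q^4-q^3-1;5,q^2+1,q)$ & \cref{thm:ca5}\\
\hline\hline
\end{tabular}
\caption{General constructions with a quadratic number of columns.}
\label{tab:sum}
\end{table}

\Cref{sec:bg} fixes the background, and \cref{sec:earlier} states the earlier results and the ideas we borrow. \Cref{sec:even} constructs an $\ACTM(3,q)$ for even $q$, and \cref{sec:ca4} derives the strength-$4$ arrays. \Cref{sec:full} treats the arrays that use all points of the ovoid. \Cref{sec:future} describes what remains open.

\section{Background on finite geometry and covering arrays}\label{sec:bg}

Throughout, $q\ge3$ is a prime power.

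\subsection{Background on geometry}

Let $F=\F_{q^2}$ and fix $\theta\in F\setminus\F_q$. Writing $z=x+y\theta$ with $x,y\in\F_q$ identifies $F$ with $\AG(2,q)$. The words \emph{line} and \emph{collinear}, applied to points of $F$, refer to this affine plane. The norm
\[
\nu(z)=z^{q+1}=x^2+(\theta+\theta^q)xy+\theta^{q+1}y^2
\]
vanishes only at $z=0$. Since its $x^2$-coefficient is $1$, the polynomials $1,x,y,\nu,xy,y^2$ form a basis of the polynomials of degree at most two.

The classical M\"obius plane has point set $\M=F\cup\{\infty\}$. Its circles are the images of $\F_q\cup\{\infty\}$ under $\PGL(2,q^2)$, and the circles through $\infty$ are the lines with $\infty$ adjoined. Define $o:\M\to\F_q^4$ by
\[
o(z)=(1,x,y,\nu(z)),\qquad o(\infty)=(0,0,0,1).
\]
These vectors represent the $q^2+1$ points of an elliptic quadric in $\PG(3,q)$, which is an \emph{ovoid}. Every point of an ovoid lies on a \emph{tangent plane}, which contains no other point of the ovoid. We use the following standard facts; see \cite[Chapter 6]{Dem}.

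\begin{prop}\label{prop:classical}
\begin{enumerate}
\item The images under $o$ of three distinct points of $\M$ are linearly independent. The images of four distinct points are dependent if and only if the points are cocircular.
\item Distinct points $z_1,z_2,z_3,z_4\in F$ are cocircular if and only if
\[
\frac{(z_1-z_2)(z_3-z_4)}{(z_1-z_3)(z_2-z_4)}\in\F_q.
\]
The points $z_1,z_2,z_3,\infty$ are cocircular if and only if $(z_1-z_2)/(z_1-z_3)\in\F_q$.
\end{enumerate}
\end{prop}

If $f:X\to\M$ is injective, then the preimages of the circles make $X$ into a truncated M\"obius plane. We denote it by $M(f)$.

\subsection{Background on covering arrays}

A $\CA(N;t,k,q)$ is an $N\times k$ array over $q$ symbols in which, for each choice of $t$ columns, all $q^t$ tuples appear among the rows. The parameter $t$ is its \emph{strength}. Adding rows preserves this property, so it is enough to bound the number of distinct rows in a construction from above.

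Let $X$ be a set of $k$ column labels and let $v:X\to\F_q^t$. The \emph{block} $A(v)$ is the $q^t\times k$ array with rows $(r\cdot v(z))_{z\in X}$, one for each \emph{coefficient vector} $r\in\F_q^t$. We say that $v$ \emph{covers} $T\subseteq X$ if the vectors $v(z)$, $z\in T$, are linearly independent. Equivalently, the coordinate functions of $v$, restricted to $T$, span the space $\F_q^T$ of all functions on $T$. This says exactly that every tuple appears in the columns $T$ of $A(v)$. Multiplying individual vectors $v(z)$ by nonzero scalars does not change the covered sets.

Maps $v_1,\dots,v_n:X\to\F_q^t$ form a \emph{covering perfect hash family} $\CPHF(n;k,q,t)$ if each $t$-subset of $X$ is covered by one of them \cite{SMC}. The distinct rows of $A(v_1),\dots,A(v_n)$ then form a covering array of strength $t$. Rows shared by several blocks are needed only once, a saving studied systematically by Colbourn and Lanus \cite{CL}.

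\section{Earlier constructions and their covering arrays}\label{sec:earlier}

We use the following theorem for the odd case of \cref{thm:ca4}.

\begin{thm}[{\cite[Theorem 5.1]{SMS1}}]\label{thm:odd}
Let $q$ be odd, let $\alpha$ be a primitive element of $\F_{q^4}\cong\F_q^4$, and let $X=\{0,1,\dots,\frac{q^2-1}{2}\}$. For $j\in\{1,2,4\}$, the map $i\mapsto\alpha^{j(q+1)i}$ sends $X$ to distinct points of the ovoid $\{\langle\alpha^{(q+1)i}\rangle:0\le i\le q^2\}$. These three maps form a $\CPHF(3;\frac{q^2+1}{2},q,4)$, and the corresponding truncated M\"obius planes form an $\ACTM(3,q)$.
\end{thm}

The next theorem, the case $n=2$ of a result on $q^n+1$ columns, is used only for comparison.

\begin{thm}[{\cite[Theorem 2.3]{SMS2}}]\label{thm:bush}
For $q\ge t\ge2$, there exist a $\CPHF(t;q^2+1,q,t)$, a $\CA(tq^t-(t-1);t,q^2+1,q)$ and a $\CA(tq^t-(t-1)q;t,q^2,q)$.
\end{thm}

The planes of \cref{thm:odd} are related by two successive squarings. In characteristic two, squaring is a field automorphism and preserves circles, so it produces no new plane. We keep the idea of two successive homomorphisms of degree two, but take them in the additive group of $F$. Additive quadratic maps were used earlier to construct orthogoval affine planes of even order \cite{CIJ}.

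\Cref{sec:full} borrows two ideas from coding theory. One is the parity-check condition of a Goppa code \cite{Goppa}; inversion is likewise behind the orthogoval planes of \cite{RMS}. The other is the use of a norm form to destroy linear dependencies supported on an affine line, as in the work of Yekhanin and Dumer \cite{YD}.

\section{Existence of 3 anti-cocircular truncated M\"obius planes of even order}\label{sec:even}

In this section $q$ is even, and $\tr:F\to\F_2$ is the absolute trace. We have
\begin{equation}\label{eq:trace}
\tr(u^2+u)=0\quad(u\in F),\qquad \tr(\rho)=0\quad(\rho\in\F_q).
\end{equation}
The second identity holds because $\tr$ factors through the relative trace $\rho\mapsto\rho+\rho^q$. For $c\in F^*$, let
\[
\wp_c(z)=z^2+cz,\qquad \wp_c(\infty)=\infty.
\]
On $F$, the map $\wp_c$ is additive with kernel $\{0,c\}$.

\begin{con}\label{con:even}
Choose $b\in F$ with $\tr(b)=1$. Let
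\[
K=\{z\in F:\tr(bz)=0\},\qquad X=K\cup\{\infty\}.
\]
Define $f_1,f_2,f_3:X\to\M$ by
\[
f_1(z)=z,\qquad f_2(z)=\wp_1(z),\qquad f_3(z)=\wp_b(\wp_1(z)).
\]
\end{con}

The set $K$ is an additive subgroup of order $q^2/2$, and $1\notin K$. Hence $f_2$ is injective. By \eqref{eq:trace}, the subgroup $\wp_1(K)$ does not contain $b$, so $f_3$ is also injective. Thus $M(f_1)$, $M(f_2)$ and $M(f_3)$ are truncated M\"obius planes on the $q^2/2+1$ points of $X$. \Cref{tab:example} gives an example.

\begin{table}[h]
\centering
$\begin{array}{||c||c|c|c|c|c|c|c|c|c||}
\hline\hline
f_1&\infty&0&\alpha&\alpha^2&\alpha^5&\alpha^7&\alpha^{12}&\alpha^{13}&\alpha^{14}\\ \hline
f_2&\infty&0&\alpha^5&\alpha^{10}&1&\alpha&\alpha^8&\alpha^4&\alpha^2\\ \hline
f_3&\infty&0&\alpha&\alpha^7&\alpha^{14}&\alpha^{10}&\alpha^6&\alpha^{11}&\alpha^8\\
\hline\hline
\end{array}$
\caption{\Cref{con:even} for $q=4$, with $\alpha^4=\alpha+1$ and $b=\alpha^3$.}
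\label{tab:example}
\end{table}

We first determine what happens when four cocircular points remain cocircular under $\wp_c$.

\begin{lem}\label{lem:ratio}
Let $a,e\in F^*$ be distinct and let $\mu\in F\setminus\{a,e\}$. Suppose that
\[
\frac ae\in\F_q\qquad\text{and}\qquad\frac{a(a+\mu)}{e(e+\mu)}\in\F_q.
\]
Then $\mu\in\F_q\,a$ and $a(a+\mu)\in\F_q^*\,a^2$.
\end{lem}

\begin{proof}
The element $r=(a+\mu)/(e+\mu)$ lies in $\F_q$, and $r\ne1$ because $a\ne e$. Therefore $\mu=(a+re)/(1+r)\in\F_q\,a$. The second claim follows since $a+\mu\ne0$.
\end{proof}

\begin{prop}\label{prop:step}
Let $c\in F^*$, and let $T\subseteq\M$ be a $4$-set on which $\wp_c$ is injective. Suppose that $T$ and $\wp_c(T)$ are both cocircular. For $z_i\in T$, write $z_i'=\wp_c(z_i)$.
\begin{enumerate}
\item Suppose $T=\{z_1,z_2,z_3,z_4\}\subseteq F$. Put $s=z_1+z_2+z_3+z_4$, $a=(z_1+z_2)(z_3+z_4)$ and $a'=(z_1'+z_2')(z_3'+z_4')$. Then
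\[
c(s+c)\in\F_q\,a\qquad\text{and}\qquad a'\in\F_q^*\,a^2.
\]
\item Suppose $T=\{z_1,z_2,z_3,\infty\}$. Then $c\in\F_q\,(z_1+z_2)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $e=(z_1+z_3)(z_2+z_4)$, $e'=(z_1'+z_3')(z_2'+z_4')$ and $\mu=c(s+c)$. We have $a+e=(z_1+z_4)(z_2+z_3)\ne0$. Since $z_i'+z_j'=(z_i+z_j)(z_i+z_j+c)$,
\[
a'=a\,(z_1+z_2+c)(z_3+z_4+c)=a(a+\mu),
\]
and similarly $e'=e(e+\mu)$. All of $a,e,a',e'$ are nonzero. By \cref{prop:classical}, both $a/e$ and $a'/e'$ lie in $\F_q$, so \cref{lem:ratio} applies.

(2) Put $a=z_1+z_2$ and $e=z_1+z_3$. These are distinct and nonzero. The elements $z_1'+z_2'=a(a+c)$ and $z_1'+z_3'=e(e+c)$ are also nonzero. By \cref{prop:classical}, we may apply \cref{lem:ratio} with $\mu=c$.
\end{proof}

Two applications of \cref{prop:step} now force an element of trace one into $\F_q$.

\begin{thm}\label{thm:even}
Let $q$ be even. The planes $M(f_1)$, $M(f_2)$ and $M(f_3)$ of \cref{con:even} form an $\ACTM(3,q)$ on $q^2/2+1$ points.
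\end{thm}

\begin{proof}
Suppose that $T\subseteq X$ is a $4$-set such that $T$, $f_2(T)$ and $f_3(T)$ are all cocircular. Then \cref{prop:step} applies to $T$ with $c=1$, and to $f_2(T)$ with $c=b$.

\textbf{Case 1:} $T=\{z_1,z_2,z_3,\infty\}$. The first application gives $1\in\F_q\,(z_1+z_2)$, so $z_1+z_2\in\F_q$. The second gives $b\in\F_q\,\wp_1(z_1+z_2)\subseteq\F_q$. By \eqref{eq:trace}, this contradicts $\tr(b)=1$.

\textbf{Case 2:} $T=\{z_1,z_2,z_3,z_4\}\subseteq K$. Let $s$, $a$ and $a'$ be as in \cref{prop:step} with $c=1$. Since $s\in K$, we have $s+1\ne0$. The first application gives $a\in\F_q^*\,(s+1)$, and hence
\[
a'\in\F_q^*\,(s+1)^2.
\]
The points of $f_2(T)$ have sum $s^2+s$, so the second application gives $b(s^2+s+b)\in\F_q\,a'$. Therefore
\[
\rho=\frac{b(s^2+s+b)}{(s+1)^2}\in\F_q.
\]
On the other hand, with $u=b/(s+1)$,
\[
\rho=\frac{bs}{s+1}+\frac{b^2}{(s+1)^2}=b+u+u^2.
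\]
By \eqref{eq:trace}, $0=\tr(\rho)=\tr(b)=1$, a contradiction.
\end{proof}

\section{Construction of strength-4 covering arrays}\label{sec:ca4}

\begin{thm}\label{thm:ca4}
For every prime power $q\ge3$, there exist an $\ACTM(3,q)$ on $k=\lfloor q^2/2\rfloor+1$ points, a $\CPHF(3;k,q,4)$ and a $\CA(3q^4-2q;4,k,q)$.
\end{thm}

\begin{proof}
For even $q$, let $v_i=o\circ f_i$ for $i=1,2,3$. By \cref{thm:even} and \cref{prop:classical}, these maps form a $\CPHF(3;k,q,4)$. For odd $q$, let $v_1,v_2,v_3$ be the maps of \cref{thm:odd}. It remains to count rows.

In both cases, the image of $v_i$ represents a proper subset of an ovoid. Let $h_i$ be a linear form defining the tangent plane at an unused point. Then $h_i(v_i(z))\ne0$ for every column $z$, so we may rescale the vectors to make $h_i(v_i(z))=1$. Each of the three blocks now contains the $q$ constant rows. Together they have at most $3(q^4-q)+q=3q^4-2q$ distinct rows.
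\end{proof}

For odd $q$, this only removes $2q-2$ rows from the array of \cite{SMS1}. For even $q$, it uses one block fewer than \cref{thm:bush}. For example, it gives a $\CA(196576;4,129,16)$. Deleting columns in \cref{thm:bush} gives $262096$ rows for these parameters, and merging two symbols in the array of \cite{SMS1} for $q=17$ gives about $250000$.

\begin{rem}
For even $q\ge4$, the formulas of \cref{con:even} cannot give a $\CPHF$ on more points. A set $Y\subseteq\M$ with $|Y|>q^2/2+1$ contains a pair $\{z,z+1\}$, which both $f_2$ and $f_3$ identify. Every $4$-subset containing this pair must then be covered by $o$. So each of the $q+1$ circles through the pair has at most one further point of $Y$, and $|Y|\le q+3$, a contradiction.
\end{rem}

\section{Covering arrays of strengths 5 and 4 using all points of the ovoid}\label{sec:full}

In this section $q$ has either parity, and the columns are the $q^2+1$ points of $\M$. At strength $5$, three blocks cover every $5$-set that is not cocircular, and one further block covers all the cocircular ones. We begin with the lemmas needed for these two steps, using the convention $1/\infty=0$.

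\begin{lem}\label{lem:conics}
Let $Z\subseteq F$ have no four collinear points.
\begin{enumerate}
\item If $|Z|=4$, then $(1,x,y,g)$ covers $Z$ for some $g\in\{\nu,xy,y^2\}$.
\item If $|Z|=5$ and $Z$ is not cocircular, then $(1,x,y,\nu,g)$ covers $Z$ for some $g\in\{xy,y^2\}$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that the polynomials of degree at most two restrict onto $\F_q^Z$. Let $p\in Z$. Every line through $p$ contains at most two points of $Z\setminus\{p\}$. If $|Z|=5$, we can therefore split $Z\setminus\{p\}$ into two pairs, neither collinear with $p$. If $|Z|=4$, we can split it into one such pair and a single point. In both cases, two lines missing $p$ contain all of $Z\setminus\{p\}$. The product of their equations vanishes on $Z\setminus\{p\}$ but not at $p$. These products span $\F_q^Z$.

In (1), the functions $1,x,y$ span a hyperplane of $\F_q^Z$, because $Z$ is not collinear. In (2), the set $Z$ contains four points that are not cocircular, so $1,x,y,\nu$ span a hyperplane of $\F_q^Z$ by \cref{prop:classical}. In each case, some remaining member of the basis $1,x,y,\nu,xy,y^2$ must restrict to a function outside this hyperplane.
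\end{proof}

The next lemma is the usual distance bound for an extended Goppa code. We include its proof.

\begin{lem}\label{lem:goppa}
Let $\omega$ have degree $m\ge2$ over $\F_q$, and let $S\subseteq\F_q\cup\{\infty\}$ with $|S|\le m+1$. Then the vectors
\[
\Bigl(1,\frac1{\tau-\omega}\Bigr)\in\F_q\oplus\F_{q^m},\qquad\tau\in S,
\]
are linearly independent over $\F_q$.
\end{lem}

\begin{proof}
Suppose $\sum a_\tau=0$ and $\sum a_\tau/(\tau-\omega)=0$, with all $a_\tau\in\F_q$. Put $S_0=S\setminus\{\infty\}$. The polynomial
\[
p(Y)=\sum_{\tau\in S_0}a_\tau\prod_{\sigma\in S_0\setminus\{\tau\}}(Y-\sigma)\in\F_q[Y]
\]
vanishes at $\omega$. If $|S_0|\le m$, then $\deg p<m$. If $|S_0|=m+1$, then $S=S_0$ and the coefficient of $Y^m$ is $\sum a_\tau=0$, so again $\deg p<m$. Hence $p=0$. Evaluating at $\tau\in S_0$ gives $a_\tau=0$. If $\infty\in S$, then $a_\infty=0$ follows from $\sum a_\tau=0$.
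\end{proof}

We also need a cubic polynomial that has degree three on every line. Fix $\eta\in\F_{q^3}\setminus\F_q$ and, for $z=x+y\theta$, put
\[
\xi(z)=x+y\eta+\eta^2\in\F_{q^3}^*,\qquad G(z)=\xi(z)^{1+q+q^2}\in\F_q^*.
\]
Consider a line $z=z_0+\tau\delta$, where $\tau\in\F_q$ and $\delta=x_1+y_1\theta\ne0$. Put $\epsilon=x_1+y_1\eta\ne0$ and $\omega_0=-\xi(z_0)/\epsilon$. Along this line,
\begin{equation}\label{eq:line}
\xi(z)=\epsilon(\tau-\omega_0),\qquad
G(z)=\epsilon^{1+q+q^2}(\tau-\omega_0)(\tau-\omega_0^q)(\tau-\omega_0^{q^2}).
\end{equation}
Since $\xi$ has no zero, $\omega_0\notin\F_q$, so $\omega_0$ has degree three over $\F_q$. Also, $\nu(z)$ is a quadratic in $\tau$ with leading coefficient $\nu(\delta)\ne0$, and one of $x,y$ has degree one in $\tau$. This proves the following.

\begin{lem}\label{lem:line}
On any line, $1,x,y,\nu$ span the polynomials of degree at most two in the parameter $\tau$, and $1,x,y,\nu,G$ span those of degree at most three.
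\end{lem}

\subsection{Strength 5 with four blocks}

\begin{con}\label{con:five}
Choose $\omega\in\F_{q^4}\setminus F$, and identify $\F_q\oplus\F_{q^4}$ with $\F_q^5$. Define $v_1,\dots,v_4:\M\to\F_q^5$ by
\[
\begin{aligned}
v_1(z)&=(1,x,y,\nu(z),xy), & v_1(\infty)&=(0,0,0,1,0),\\
v_2(z)&=(1,x,y,\nu(z),y^2), & v_2(\infty)&=(0,0,0,1,0),\\
v_3(z)&=(1,x,y,\nu(z),G(z)),\qquad & v_3(\infty)&=(0,0,0,0,1),\\
v_4(z)&=\Bigl(1,\frac1{z-\omega}\Bigr), & v_4(\infty)&=(1,0).
\end{aligned}
\]
\end{con}

\begin{prop}\label{prop:circles}
The map $v_4$ covers every set of at most five cocircular points.
\end{prop}

\begin{proof}
Write the set as $\gamma(S)$, where $\gamma\in\PGL(2,q^2)$ and $S\subseteq\F_q\cup\{\infty\}$. Extend $\gamma$ to $\F_{q^4}\cup\{\infty\}$. It permutes $\M$, so $\omega'=\gamma^{-1}(\omega)$ lies in $\F_{q^4}\setminus F$. Hence $\omega'$ has degree four over $\F_q$. The map $\tau\mapsto1/(\gamma(\tau)-\omega)$ is fractional linear over $\F_{q^4}$ and has its pole at $\omega'$. Therefore
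\[
\frac1{\gamma(\tau)-\omega}=\beta_0+\frac{\beta_1}{\tau-\omega'}
\]
for some $\beta_0,\beta_1\in\F_{q^4}$ with $\beta_1\ne0$. So $v_4(\gamma(\tau))$ is the image of $(1,1/(\tau-\omega'))$ under the invertible $\F_q$-linear map $(c,u)\mapsto(c,\beta_0c+\beta_1u)$. The result follows from \cref{lem:goppa} with $m=4$.
\end{proof}

\begin{thm}\label{thm:cphf5}
For every prime power $q\ge3$, the maps of \cref{con:five} form a $\CPHF(4;q^2+1,q,5)$.
\end{thm}

\begin{proof}
Let $T\subseteq\M$ be a $5$-set. If $T$ is cocircular, then $v_4$ covers it by \cref{prop:circles}. Otherwise, one of the following three cases holds.

\textbf{Case 1:} $T\subseteq F$, and no four points of $T$ are collinear. By \cref{lem:conics}(2), $v_1$ or $v_2$ covers $T$.

\textbf{Case 2:} $T\subseteq F$, and four points of $T$ lie on a line $\ell$. The fifth point $p$ is not on $\ell$, since $T$ is not cocircular. By \cref{lem:line}, some combination of $1,x,y,\nu,G$ takes any prescribed values at the four collinear points. Adding a multiple of the equation of $\ell$ preserves these values and gives any prescribed value at $p$. Hence $v_3$ covers $T$.

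\textbf{Case 3:} $T=Z\cup\{\infty\}$ with $Z\subseteq F$. The four points of $Z$ are not collinear, since $T$ is not cocircular. Expanding along the vector $v_i(\infty)$ shows that the determinants of $v_1,v_2,v_3$ on $T$ are, up to sign, the determinants on $Z$ of
\[
(1,x,y,xy),\qquad(1,x,y,y^2),\qquad(1,x,y,\nu),
\]
respectively. By \cref{lem:conics}(1), one of these is nonzero.
\end{proof}

\begin{thm}\label{thm:ca5}
For every prime power $q\ge3$, there exist a $\CA(4q^5-q^4-q^3-1;5,q^2+1,q)$ and a $\CA(4q^5-2q^4-q;5,q^2,q)$.
\end{thm}

\begin{proof}
By \cref{thm:cphf5}, it suffices to count the distinct rows of the four blocks. The following rows also occur in $A(v_1)$:
\begin{itemize}
\item the $q^4$ rows of $A(v_2)$ whose last coefficient is zero;
\item the $q^3$ rows of $A(v_3)$ whose last two coefficients are zero;
\item the zero row of $A(v_4)$.
\end{itemize}
Removing them gives the first array.

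Now delete the column $\infty$. Then $A(v_2)$ and $A(v_3)$ each share with $A(v_1)$ the $q^4$ rows whose last coefficient is zero, and $A(v_4)$ shares the $q$ constant rows. This gives the second array.
\end{proof}

\Cref{tab:five} compares these sizes with \cref{thm:bush}. For every $q$ shown, the sizes from \cref{thm:bush} are reported in \cite[Table 3]{SMS2} as improving on the covering array tables of December 2026.

\begin{table}[h]
\centering\small
$\begin{array}{||c||r|r|c||r|r||}
\hline\hline
&\multicolumn{3}{c||}{k=q^2+1}&\multicolumn{2}{c||}{k=q^2}\\ \hline
q&\text{\cref{thm:ca5}}&\text{\cite{SMS2}}&\text{Reduction}&\text{\cref{thm:ca5}}&\text{\cite{SMS2}}\\
\hline\hline
8&126463&163836&22.8\%&122872&163808\\ \hline
9&228905&295241&22.5\%&223065&295209\\ \hline
11&628231&805251&22.0\%&614911&805211\\ \hline
13&1454413&1856461&21.7\%&1428037&1856413\\ \hline
16&4124671&5242876&21.3\%&4063216&5242816\\ \hline
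17&5590993&7099281&21.2\%&5512369&7099217\\ \hline
19&9767215&12380491&21.1\%&9643735&12380419\\ \hline
23&25453363&32181711&20.9\%&25185667&32181623\\ \hline
25&38656249&48828121&20.8\%&38281225&48828025\\
\hline\hline
\end{array}$
\caption{Numbers of rows of strength-$5$ covering arrays.}
\label{tab:five}
\end{table}

\begin{rem}
The proposal in \cite{SMS1} was to stack four arrays that each have strength $4$. Our blocks each have strength $3$, by \cref{prop:classical,prop:circles}. For $q\ge4$, no block $A(v)$ with $v:\M\to\F_q^5$ has strength $4$. Indeed, if any four of $k$ points of $\PG(4,q)$ are independent, then their secant lines do not meet outside the set. This gives $k+\binom k2(q-1)\le q^4+q^3+q^2+q+1$, which fails for $k=q^2+1$.
\end{rem}

\subsection{Strength 4 with four overlapping blocks}

The same lemmas give strength-$4$ arrays whose blocks have many rows in common.

\begin{thm}\label{thm:full4}
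For every prime power $q\ge3$, there exist a $\CA(4q^4-2q^3-1;4,q^2+1,q)$ and a $\CA(4q^4-3q^3;4,q^2,q)$.
\end{thm}

\begin{proof}
For $g\in\{\nu,xy,y^2\}$, let $w_g(z)=(1,x,y,g(z))$ and $w_g(\infty)=(0,0,0,1)$. Also let
\[
w(z)=G(z)\Bigl(1,\frac1{\xi(z)}\Bigr),\qquad w(\infty)=(1,0),
\]
with values in $\F_q\oplus\F_{q^3}\cong\F_q^4$.

Let $T\subseteq\M$ be a $4$-set. If $T\cap F$ is collinear, then $w$ covers $T$ by \eqref{eq:line} and \cref{lem:goppa} with $m=3$. Suppose $T\cap F$ is not collinear. If $\infty\in T$, then every $w_g$ covers $T$. If $\infty\notin T$, then some $w_g$ covers $T$ by \cref{lem:conics}(1).

The three blocks $A(w_g)$ share the $q^3$ rows whose last coefficient is zero, and all four blocks contain the zero row. This leaves at most $(3q^4-2q^3)+(q^4-1)$ rows and gives the first array.

Now delete the column $\infty$. The block $A(w)$ is then needed only for collinear $4$-sets. Its rows are the functions
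\[
z\mapsto cG(z)+\Tr\bigl(\beta G(z)/\xi(z)\bigr),\qquad c\in\F_q,\quad\beta\in\F_{q^3},
\]
where $\Tr:\F_{q^3}\to\F_q$ is the trace. By \eqref{eq:line}, a row with $c=0$ restricts on any line to a polynomial in $\tau$ of degree at most two. By \cref{lem:line}, this restriction also comes from a row of $A(w_\nu)$. So the $q^3$ rows with $c=0$ can be removed, leaving at most $(3q^4-2q^3)+(q^4-q^3)$ rows.
\end{proof}

\Cref{tab:four} gives the comparison with the record sizes in \cite[Table 2]{SMS2}.

\begin{table}[h]
\centering\small
$\begin{array}{||c||r|r||r|r||}
\hline\hline
&\multicolumn{2}{c||}{k=q^2+1}&\multicolumn{2}{c||}{k=q^2}\\ \hline
q&\text{\cref{thm:full4}}&\text{\cite{SMS2}}&\text{\cref{thm:full4}}&\text{\cite{SMS2}}\\
\hline\hline
11&55901&58561&54571&58531\\ \hline
13&109849&114241&107653&114205\\ \hline
16&253951&262141&249856&262096\\ \hline
17&324257&334081&319345&334033\\ \hline
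19&507565&521281&500707&521227\\ \hline
23&1095029&1119361&1082863&1119295\\ \hline
25&1531249&1562497&1515625&1562425\\
\hline\hline
\end{array}$
\caption{Numbers of rows of strength-$4$ covering arrays.}
\label{tab:four}
\end{table}

\section{Conclusion and future work}\label{sec:future}

Together with \cite{RMS} and \cite{SMS1}, our results show that $t-1$ blocks give a covering array of strength $t$ with more than $q^2/2$ columns, for each $t\in\{3,4,5\}$ and every prime power $q\ge3$. For $t=3$ and $t=5$, at least $q^2+1$ columns are reached.

The natural stronger statement is that a $\CPHF(t-1;q^2+1,q,t)$ exists for every $t\ge3$ and every sufficiently large $q$. We have proved it for $t=5$, but have neither proved nor disproved it for $t=4$ or for any $t\ge6$. For $t=4$, it holds at $q=4$, where two blocks suffice \cite{TMPS}, and at $q=5$, by a computation in \cite{SMS2}. The three-block constructions for general $q$ lose half of the points because they use maps that are two-to-one on the M\"obius plane. Finding a replacement that keeps all the points seems the most direct next problem.

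\end{document}
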